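\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\Sol}{\operatorname{Sol}}

\begin{document}
\title[Partial fractions and Rankin--Cohen brackets]
{Partial fractions and the generating operator for Rankin--Cohen brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi and Pevzner expressed the generating series of the Rankin--Cohen
brackets as a double contour integral. We obtain their formula from one
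substitution, the binomial theorem and Cauchy's formula. The same
substitution proves their differential equation for this operator in a few
lines. It also yields their decomposition of the tensor product of two Hardy
spaces, without Fourier transforms or Legendre polynomials.
\end{abstract}

\medskip\noindent
\textit{2020 MSC}: Primary 22E45, 47B38; Secondary 32A27, 30H10, 46E22.

\section{Introduction}

A closed formula for a generating function lets one handle a whole sequence at
once. Kobayashi and Pevzner \cite{KP} applied this principle to a sequence of
differential operators, the Rankin--Cohen brackets $R_\ell$ \cite{Co,Ra}.
Their main theorem \cite[Thm.~2.3]{KP} identifies the ``generating operator''
$\sum_\ell t^\ell R_\ell/\ell!$ with the integral operator $T$ whose kernel is
the reciprocal of
\[
 Q:=(\zeta_1-z)(\zeta_2-z)+t(\zeta_1-\zeta_2).
\]

We know of two proofs, the original one and its extension to other weights in
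\cite{KPshort}. Both expand $Q^{-1}$ in $t$, take the residue in $\zeta_1$ by
applying the Leibniz rule to a power of $\zeta_1-\zeta_2$ times the given
function, and then take the residue of the resulting sum in $\zeta_2$.

The present proof separates the variables before integrating. We put
\begin{equation}\label{eq:pq}
 p:=\frac1{\zeta_1-z},\qquad q:=\frac1{\zeta_2-z}.
\end{equation}
The partial fraction identity $(\zeta_1-\zeta_2)pq=q-p$ gives
\begin{equation}\label{eq:key}
 \frac1Q=\frac{pq}{1-t(p-q)},
\end{equation}
and each monomial in $p$ and $q$ picks out a single Taylor coefficient. No
residue is left to compute, and the domain of holomorphy comes out of the same
argument instead of being established beforehand.

The earlier proofs of the expansion are not long, and the saving is greater in
the analysis of $T$ that follows it. The differential equation
\cite[Thm.~3.1]{KP} was derived from two lemmas and two propositions,
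involving a recursively defined family of kernels. In the variables
\eqref{eq:pq} it takes one differentiation and one integration by parts. The
Hardy space theorem \cite[Thm.~5.1]{KP} then reduces to comparing two
reproducing kernels. We reprove all five theorems of \cite{KP} and assume
nothing from that paper.

Several ingredients are known. The coefficients $K_\ell=pq(p-q)^\ell$ of
$Q^{-1}$ are the kernels used in \cite{KP,KPshort}. At $z=0$ they are the
familiar lowest weight vectors in a tensor product of two
$\mathfrak{sl}_2$-modules, cf.\ \cite[\S1.3]{KPsurvey}, and we claim no novelty
for this way of writing them. Their eigenfunction property appears for $z=-i$
in \cite[Ex.~3.9]{KP}, where it is not used to prove the differential
equation. Multiplication by $\zeta_1-\zeta_2$ is the passage to the de Sitter
space in \cite[\S4]{K}. Filtering by the order of vanishing on the diagonal is
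a classical device \cite{JV,FR}. Reproducing kernels have been applied to
Rankin--Cohen brackets and their adjoints in \cite{vDP,La}, see also
\cite[Lem.~3.13]{KP20}, and the abstract decomposition of the tensor product
goes back to Molchanov and Repka, see \cite{Re}. Our contribution is the short
route through these facts.

\medskip
Section~\ref{sec:T} contains the complete proof of the main theorem
(Theorem~\ref{thm:main}). Section~\ref{sec:P} treats the differential
equation, Section~\ref{sec:hol} the inversion formula, and
Section~\ref{sec:Hardy} the Hardy space.

\medskip
Notation.\enspace $\N=\{0,1,2,\dots\}$, $i=\sqrt{-1}$,
$\partial_j=\partial/\partial\zeta_j$, and $\delta=\zeta_1-\zeta_2$.
Statements in \cite{KP,KPshort} are numbered as in the arXiv versions.

\section{The integral operator $T$ and its expansion}\label{sec:T}

Let $D\subset\C$ be open and $z\in D$. Let $C_1,C_2$ be contours in $D$ around
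$z$, that is, closed curves in $D\setminus\{z\}$ with winding number $1$ about
$z$ and $0$ about every point outside $D$. For $f\in\cO(D\times D)$ we write
\[
 \langle K,f\rangle:=\frac1{(2\pi i)^2}\oint_{C_1}\oint_{C_2}
 Kf\,d\zeta_1d\zeta_2,
 \qquad Tf(z,t):=\langle Q^{-1},f\rangle .
\]
In the definition of $T$ it is understood that
\begin{equation}\label{eq:small}
 |t|\,|p-q|<1\quad\text{on }C_1\times C_2 .
\end{equation}
For given contours this holds for all small $t$. For $(z,t)$ in
\[
 U_D:=\{(z,t)\in D\times\C:\ 2|t|<\operatorname{dist}(z,\partial D)\}
 \qquad(U_\C:=\C^2),
\]
it holds for circles centred at $z$ of any radius $r$ with
$2|t|<r<\operatorname{dist}(z,\partial D)$, because then $|p-q|\le2/r$.
The Rankin--Cohen brackets are
\begin{equation}\label{eq:RC}
 R_\ell f(z):=\sum_{j=0}^\ell(-1)^j\binom\ell j^2
 (\partial_1^{\ell-j}\partial_2^jf)(z,z)\qquad(\ell\in\N).
\end{equation}

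\begin{theorem}[{generating operator, \cite[Thm.~2.3]{KP}}]\label{thm:main}
For every $f\in\cO(D\times D)$ and every $t$ satisfying \eqref{eq:small},
\[
 Tf(z,t)=\sum_{\ell=0}^\infty\frac{t^\ell}{\ell!}R_\ell f(z).
\]
In particular, this identity holds throughout $U_D$.
\end{theorem}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:small}, the series
\[
 \frac1Q=\sum_{\ell=0}^\infty t^\ell K_\ell,\qquad K_\ell:=pq\,(p-q)^\ell,
\]
converges uniformly on $C_1\times C_2$. Cauchy's formula reads
$\langle p^{a+1}q^{b+1},f\rangle=(\partial_1^a\partial_2^bf)(z,z)/(a!\,b!)$.
Hence the binomial theorem gives
\begin{equation}\label{eq:Tl}
 \langle K_\ell,f\rangle
 =\sum_{j=0}^\ell(-1)^j\binom\ell j
 \frac{(\partial_1^{\ell-j}\partial_2^jf)(z,z)}{(\ell-j)!\,j!}
 =\frac{R_\ell f(z)}{\ell!}.\qedhere
\end{equation}
\end{proof}

From now on we write $T_\ell:=R_\ell/\ell!$, so that
$T=\sum_\ell t^\ell T_\ell$.

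\begin{remark}
The formula for arbitrary positive integer weights $\lambda_1,\lambda_2$
\cite[Thm.~2]{KPshort} is proved in the same way. Put
$N=\lambda_1+\lambda_2-2$. The kernel used there is
\[
 \frac{\delta^N(\zeta_1-z)^{1-\lambda_2}(z-\zeta_2)^{1-\lambda_1}}Q
 =(-1)^{\lambda_2-1}p^{2-\lambda_1}q^{2-\lambda_2}
 \sum_{\ell=0}^\infty t^\ell(p-q)^{N+\ell}.
\]
A monomial with a non-positive power of $p$ or $q$ pairs to zero with $f$. So
the coefficient of $t^\ell$ in the integral is the sum in \eqref{eq:Tl} with
$\binom\ell j$ replaced by $\binom{N+\ell}{\lambda_2-1+j}$, which is the
formula in question.
\end{remark}

The general properties of $T$ follow from the expansion.

\begin{theorem}[{\cite[Thm.~2.1]{KP}}]\label{thm:basic}
{\rm(1)} $Tf$ does not depend on the contours satisfying \eqref{eq:small}, and
is holomorphic on $U_D$.
\par\noindent{\rm(2)} $Tf(z,0)=f(z,z)$.
\par\noindent{\rm(3)} Suppose $D$ is connected. If $T_\ell f=0$ for all $\ell$,
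that is, if $Tf$ vanishes near $D\times\{0\}$, then $f=0$.
\end{theorem}

Connectedness is left implicit in \cite[Thm.~2.1]{KP}, but it is necessary:
$T$ kills the indicator function of $D'\times D''$ when $D'$ and $D''$ are
distinct components of $D$. We deduce (3) from a lemma that will serve twice
more.

\begin{lemma}\label{lem:lead}
For $h\in\cO(D\times D)$, one has
$T_\ell(\delta^\ell h)(z)=\binom{2\ell}\ell h(z,z)$.
\end{lemma}

\begin{proof}
In \eqref{eq:RC} only the terms in which all $\ell$ derivatives fall on
$\delta^\ell$ survive on the diagonal. Now use
$\partial_1^{\ell-j}\partial_2^j\delta^\ell=(-1)^j\ell!$ and
$\sum_j\binom\ell j^2=\binom{2\ell}\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Independence of the contours and (2) are read off from
Theorem~\ref{thm:main}. Contours that are admissible at $(z,t)$ remain so at
nearby points, and the integrand is holomorphic in $(z,t)$. This gives (1).

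For (3), let $f\ne0$. A holomorphic function vanishing on the diagonal is
divisible by $\delta$. Since $D\times D$ is connected, $f$ has a non-zero
Taylor series at each diagonal point, so it can be divided only finitely many
times. Thus $f=\delta^\ell h$ with $h(z,z)\not\equiv0$, and $T_\ell f\ne0$ by
Lemma~\ref{lem:lead}.
\end{proof}

\section{The differential equation satisfied by $T$}\label{sec:P}

We consider the operator $P:=\delta^2\partial_1\partial_2
-\delta(\partial_1-\partial_2)$ and its eigenspaces
\[
 \Sol_\ell:=\{f\in\cO(D\times D):Pf=-\ell(\ell+1)f\}\qquad(\ell\in\N).
\]

\begin{theorem}[{\cite[Thm.~3.1]{KP}}]\label{thm:P}
For any open set $D$ and any $f\in\cO(D\times D)$,
\[
 T(Pf)=-\Bigl(t\frac\partial{\partial t}\Bigr)
 \Bigl(t\frac\partial{\partial t}+1\Bigr)Tf .
\]
Equivalently, $T_\ell(Pf)=-\ell(\ell+1)T_\ell f$ for all $\ell\in\N$.
\end{theorem}

\begin{corollary}\label{cor:eigen}
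Suppose $D$ is connected. Every eigenvalue of $P$ on $\cO(D\times D)$ is of
the form $-\ell(\ell+1)$ with $\ell\in\N$. Moreover, $f\in\Sol_\ell$ if and
only if $T_mf=0$ for all $m\ne\ell$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:P}]
The product rule shows that
\begin{equation}\label{eq:factor}
 Pf=\delta\,\partial_1\partial_2(\delta f).
\end{equation}
Integrating by parts once on each closed contour, we therefore get
$\langle K_\ell,Pf\rangle=\langle PK_\ell,f\rangle$. Since $\delta pq=q-p$, we
have $\delta K_\ell=-(p-q)^{\ell+1}$. As $\partial_1p=-p^2$ and
$\partial_2q=-q^2$, it follows that
\begin{equation}\label{eq:PK}
 PK_\ell=\ell(\ell+1)\,\delta\,p^2q^2(p-q)^{\ell-1}=-\ell(\ell+1)K_\ell .
\end{equation}
The theorem now follows from \eqref{eq:Tl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
By Theorems \ref{thm:basic}\,(3) and \ref{thm:P}, the equation $Pf=\lambda f$
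is equivalent to $(\lambda+m(m+1))T_mf=0$ for all $m\in\N$. The numbers
$m(m+1)$ are distinct, so both assertions follow.
\end{proof}

\begin{example}\label{ex:K}
Let $D$ be connected and $c\in\C\setminus D$. Denote by $K_\ell^c$ the kernel
$K_\ell$ with $z$ replaced by $c$:
\[
 K_\ell^c=(-\delta)^\ell(\zeta_1-c)^{-\ell-1}(\zeta_2-c)^{-\ell-1}.
\]
It belongs to $\Sol_\ell$ by \eqref{eq:PK}. Corollary~\ref{cor:eigen} and
Lemma~\ref{lem:lead} then give
\[
 TK_\ell^c(z,t)=(-1)^\ell\binom{2\ell}\ell\,t^\ell\,(z-c)^{-2\ell-2}.
\]
\end{example}

\section{Inversion of $T$ by holographic operators}\label{sec:hol}

In this section $D$ is convex. For $g\in\cO(D)$, the holographic operator of
\cite{KP20,KP} is defined by $\Psi_\ell g:=\delta^\ell h$, where
\[
 h(\zeta_1,\zeta_2):=\int_{-1}^1g(\xi)(1-v^2)^\ell\,dv,\qquad
 \xi:=\frac{(1-v)\zeta_1+(1+v)\zeta_2}2 .
\]
On $\Sol_\ell$ one has $t^{-\ell}T=T_\ell$ by Corollary~\ref{cor:eigen}.

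\begin{theorem}[{\cite[Thm.~4.1]{KP}}]\label{thm:hol}
The maps $T_\ell\colon\Sol_\ell\to\cO(D)$ and
$\Psi_\ell\colon\cO(D)\to\Sol_\ell$ are bijections, and
$T_\ell\circ\Psi_\ell=\frac{2^{2\ell+1}}{2\ell+1}\operatorname{id}$.
\end{theorem}

\begin{proof}
We check that $\Psi_\ell g\in\Sol_\ell$ as in \cite{KP}. By \eqref{eq:factor}
and $\partial\xi/\partial v=-\delta/2$,
\begin{align*}
 (P+\ell(\ell+1))(\delta^\ell h)
 &=\delta^{\ell+1}\bigl(\delta\,\partial_1\partial_2h
   +(\ell+1)(\partial_2-\partial_1)h\bigr)\\
 &=\delta^{\ell+1}\int_{-1}^1\Bigl(\frac\delta4g''(\xi)(1-v^2)
   +(\ell+1)v\,g'(\xi)\Bigr)(1-v^2)^\ell dv\\
 &=-\frac{\delta^{\ell+1}}2\int_{-1}^1\frac\partial{\partial v}
   \Bigl(g'(\xi)(1-v^2)^{\ell+1}\Bigr)dv=0 .
\end{align*}
Lemma~\ref{lem:lead} and the beta integral give
\[
 T_\ell\Psi_\ell g=\binom{2\ell}\ell\,g\int_{-1}^1(1-v^2)^\ell dv
 =\frac{2^{2\ell+1}}{2\ell+1}\,g .
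\]
Finally, $T_\ell$ is injective on $\Sol_\ell$ by Theorem~\ref{thm:basic}\,(3)
and Corollary~\ref{cor:eigen}. Hence both maps are bijective.
\end{proof}

\section{The operator $T$ and reproducing kernels}\label{sec:Hardy}

We now take $D$ to be the upper half plane $\Pi$. Let $\bH(\Pi)$ be the Hardy
space, with $\|h\|^2=\sup_{y>0}\int_{\mathbb R}|h(x+iy)|^2dx$, and set
\[
 \bH:=\bH(\Pi)\,\widehat\otimes\,\bH(\Pi),\quad
 \bH_\ell:=\bH\cap\Sol_\ell,\quad
 \bA_\ell:=\cO(\Pi)\cap L^2(\Pi,y^{2\ell}dxdy).
\]
Inner products $(\cdot,\cdot)$ are linear in the first variable.

\begin{theorem}[{\cite[Thm.~5.1]{KP}}]\label{thm:Hardy}
{\rm(1)} The operator $P$ with domain $\{f\in\bH:Pf\in\bH\}$ is self-adjoint.
\par\noindent{\rm(2)} $\bH$ is the Hilbert direct sum of the subspaces
$\bH_\ell$, $\ell\in\N$.
\par\noindent{\rm(3)} $T_\ell=t^{-\ell}T$ maps $\bH_\ell$ bijectively onto
$\bA_\ell$, and for $f\in\bH_\ell$,
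\[
 \|T_\ell f\|_{\bA_\ell}^2=b_\ell\|f\|_{\bH}^2,\qquad
 b_\ell:=\frac1{4^{\ell+1}\pi(2\ell+1)}\binom{2\ell}\ell .
\]
\end{theorem}

The norm identity is printed in \cite[(5.1)]{KP} with the weight
$y^{2\ell+2}$. The proof given there uses $y^{2\ell}$, as we do. Our only
input is the following classical fact.

\begin{fact}[{\cite[Chaps.~IX, XIII]{FK}, \cite{Ar}}]\label{fact:RK}
The reproducing kernels of $\bH(\Pi)$ and $\bA_\ell$ are, respectively,
\[
 \frac1{2\pi}\,\frac i{z-\bar w}\qquad\text{and}\qquad
 B_{\ell,w}(z):=\frac{4^\ell(2\ell+1)}\pi
 \Bigl(\frac i{z-\bar w}\Bigr)^{2\ell+2}.
\]
Consequently $\bH\subset\cO(\Pi\times\Pi)$, and every $f\in\bH$ satisfies
\[
 f(w_1,w_2)=(f,S_{w_1,w_2}),\qquad
 S_{w_1,w_2}:=\frac{-1}{4\pi^2(\zeta_1-\bar w_1)(\zeta_2-\bar w_2)} .
\]
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
The $\bH$-valued function $S_{w_1,w_2}$ is weakly antiholomorphic, hence
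antiholomorphic in norm, so we may differentiate the last identity. At
$w_1=w_2=w$, the operator
$\partial_{\bar w_1}^a\partial_{\bar w_2}^b/(a!\,b!)$ sends $S_{w_1,w_2}$ to
$-p^{a+1}q^{b+1}/4\pi^2$, with $p,q$ taken at $z=\bar w$. The binomial sum
\eqref{eq:Tl} therefore gives
\begin{equation}\label{eq:E}
 T_\ell f(w)=(f,E_{\ell,w}),\qquad
 E_{\ell,w}:=-\frac{K_\ell^{\bar w}}{4\pi^2}\in\bH .
\end{equation}
Example~\ref{ex:K} with $c=\bar w$ now shows that
\begin{equation}\label{eq:Gram}
 (E_{\ell,w},E_{m,z})=T_mE_{\ell,w}(z)=
 \begin{cases}
 b_\ell B_{\ell,w}(z)=b_\ell(B_{\ell,w},B_{\ell,z})&(m=\ell),\\
 0&(m\ne\ell).
 \end{cases}
\end{equation}
Let $V_\ell$ be the closed span of $\{E_{\ell,w}:w\in\Pi\}$. By \eqref{eq:E},
$V_\ell^\perp=\bH\cap\ker T_\ell$.

(2) The spaces $V_\ell$ are mutually orthogonal by \eqref{eq:Gram}. Their sum
is dense by Theorem~\ref{thm:basic}\,(3). Hence
$V_\ell=\bigcap_{m\ne\ell}V_m^\perp$, which equals $\bH_\ell$ by
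Corollary~\ref{cor:eigen}.

(3) By \eqref{eq:Gram}, $b_\ell^{-1/2}T_\ell$ maps the linear span of the
$E_{\ell,w}$ isometrically onto that of the $B_{\ell,w}$. These spans are
dense in $\bH_\ell$ and $\bA_\ell$, so the map extends to a unitary operator.
The extension is still $b_\ell^{-1/2}T_\ell$, because both
$f\mapsto T_\ell f(w)$ and evaluation at $w$ on $\bA_\ell$ are continuous.

(1) Let $f,g\in\bH$ have components $f_\ell,g_\ell\in\bH_\ell$. By Theorems
\ref{thm:basic}\,(3) and \ref{thm:P}, $Pf=g$ if and only if
$T_\ell(g+\ell(\ell+1)f)=0$ for all $\ell$. Since
$\bH\cap\ker T_\ell=\bH_\ell^\perp$, this means that
$g_\ell=-\ell(\ell+1)f_\ell$ for all $\ell$. Thus $P$ is the orthogonal direct
sum of the real scalar operators $-\ell(\ell+1)$ on $\bH_\ell$, with its
maximal domain, and so is self-adjoint.
\end{proof}

\end{document}
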